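\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\rH}{\mathrm H}
\newcommand{\sE}{\mathsf E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\title[Stable linearizability of involutions on cubics]
{Stable linearizability of involutions on cubic threefolds and fourfolds}
\author{Claude}
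\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obstruct stable linearizability by means of algebraic cycles on
intermediate Jacobians. We give explicit smooth cubic threefolds over $\bQ$
with an involution that is not stably linearizable over $\bC$, and a smooth
family of rational cubic fourfolds with an involution that is stably
linearizable on one member but not on a very general one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X$ be a smooth complex projective variety with a faithful action of a
finite group $G$. The action is {\em linearizable} if it is equivariantly
birational to a linear action on a projective space. It is {\em stably
linearizable} if this holds for some $X\times\bP^m$, where $G$ acts trivially
on $\bP^m$. For trivial $G$ these are rationality and stable rationality.

B\"ohning, von Bothmer, and Tschinkel \cite{BBT} showed that the two notions
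differ for Pfaffian cubic fourfolds, and that an equivariantly associated K3
surface does not force linearizability. It is now known that a very general
cubic fourfold is irrational \cite{KKPY}, and that an associated K3 surface
does not force rationality either \cite{OAI}.

The stable problem is much less understood. Very general hypersurfaces of
degree at least $4$ are stably irrational \cite{Hot}, \cite{BBPZ}, and so are
very general cubic threefolds \cite{EFS}. Some smooth cubics are stably
rational in every dimension at least $3$ \cite{TZ}. To our knowledge, stable
irrationality over $\bC$ has not been proved for any
\begin{itemize}
\item smooth cubic threefold defined over a number field, or
\item smooth cubic fourfold.
\end{itemize}
We do not settle these two problems. We settle their equivariant analogs for
the group $C_2$ of order two. Our first result is:

\begin{theo}
\label{thm:arith}
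Let $g$ and $\ell$ be a cubic and a linear form in $x_0,\ldots,x_3$ over a
number field $k\subset\bC$, with $S=\{g=0\}\subset\bP^3$ smooth. Assume that
\begin{itemize}
\item[(i)] $\Gal(\bar k/k)$ acts on the $27$ lines of $S$ through the full
Weyl group $W(\sE_6)$;
\item[(ii)] $g$ and $\ell$ are integral at a prime $\fp\nmid 2$, the reduction
of $\{g=\ell=0\}$ at $\fp$ is a smooth plane cubic, and the reduction of $S$
has exactly three singular points, which are ordinary double points and are
regular points of the integral model.
\end{itemize}
Then the following actions on smooth cubics are not stably linearizable over
$\bC$:
\begin{itemize}
\item the $C_2$-action $y\mapsto -y$ on $\{g+\ell y^2=0\}\subset\bP^4$,
\item the $C_4$-action $(y,w)\mapsto(-y,\sqrt{-1}\,w)$ on
$\{g+\ell y^2+yw^2=0\}\subset\bP^5$.
\end{itemize}
\end{theo}

The assumptions hold for a positive proportion of forms with integer
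coefficients; explicit ones are given in Example~\ref{exam:main}. Our second
result concerns involutions of rational fourfolds, and thus stable conjugacy
in the Cremona group:

\begin{theo}
\label{thm:four}
Consider the family of smooth complex cubic fourfolds
\begin{equation}
\label{eqn:family}
\ell\cdot(w^2-s^2)+\sum_{i,j=1}^2 y_iz_j\,m_{ij}=0,
\end{equation}
where $\ell,m_{ij}$ are linear forms in $y_1,y_2,z_1,z_2,s$, with the
$C_2$-action $w\mapsto -w$. Then
\begin{itemize}
\item every member is rational, and no member is linearizable,
\item a very general member is not stably linearizable,
\item some member is stably linearizable.
\end{itemize}
\end{theo}

In all these examples $G$ has a fixed point and $\Pic(X)=\bZ$, so that the
standard obstructions, $\rH^1(G,\Pic(X))$ and the Amitsur group, vanish.
Earlier results for smooth cubic threefolds with other group actions used
specialization to singular cubics where such an obstruction appears
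\cite{CTZ}. Quadratic twists of Jacobians were used in \cite{BW} to obstruct
rationality.

The obstruction in Theorem~\ref{thm:arith} is a trilinear form over $\bF_2$,
introduced in Section~\ref{sect:curves}. An argument of Voisin \cite{Voi}
turns a stable linearization into an invariant $1$-cycle of minimal class on
the intermediate Jacobian, and the fixed points of this cycle define the form.
Each place above $\fp$ forces the form to vanish on one Lagrangian subspace.
Each of these conditions can be met, but not all of them at once. The idea of
spreading a constraint at one prime by Galois conjugation goes back to Bloch
and Esnault \cite{BE}.

Theorem~\ref{thm:four} combines \cite{EFS} and \cite{TZ} with a descent to the
fixed divisor, proved in Section~\ref{sect:fixed}. This step is a parity
argument in a degeneration, in the spirit of \cite{PS}.

\section{Twists and zero-cycles}
\label{sect:back}

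\subsection*{Twists}
Let the cyclic group $C_n$ act on a complex projective variety $X$. For a
field $K\supset\bC$ and $c\in K^\times$, we write $X^c$ for the twist of $X_K$
by the torsor $t^n=c$. Twisting preserves equivariant birational maps, and
twists of linear actions are projective spaces, by Hilbert's Theorem 90. Hence,
if the action is stably linearizable, then $X^c$ is stably rational over $K$.

\subsection*{Decomposition of the diagonal}
Let $Y$ be a smooth projective geometrically integral variety over $K$, with
function field $F$ and generic point $\eta\in Y(F)$, and let $p\in Y(K)$. We
say that $Y$ has a {\em decomposition of the diagonal} if $[\eta]=[p]$ in
$\CH_0(Y_F)$. This is equivalent to $\CH_0(Y_E)=\bZ$ for all fields
$E\supset K$, and it holds if $Y$ is stably rational, see \cite{ACP}.

A smooth cubic threefold $Y$ with a line over $K$ is dominated by $\bP^3_K$
with degree $2$. Thus the degree zero part of $\CH_0(Y_E)$ is killed by $2$.
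We will use:

\begin{theo}[\cite{EFS}]
\label{thm:efs}
A very general complex cubic threefold has no decomposition of the diagonal.
\end{theo}

\subsection*{Eckardt cubics}
Let $f$ and $\ell$ be a cubic and a nonzero linear form on $\bP^n$. By the
Jacobian criterion, the cubic
$$
X=\{f+\ell w^2=0\}\subset\bP^{n+1}
$$
is smooth if and only if $\{f=0\}$ and $\{f=\ell=0\}$ are smooth. The
involution $w\mapsto-w$ fixes the divisor $\{f=w=0\}$ and the point
$[0:\cdots:0:1]$. Its twists are
$$
X^c=\{f+c\,\ell w^2=0\}.
$$

\section{Fixed divisors}
\label{sect:fixed}

\begin{prop}
\label{prop:fixed}
Let $K\supset\bC$ be a field and $Y=\{f=0\}\subset\bP^4_K$ a smooth cubic
threefold containing a line over $K$. Let $H=\{\ell=0\}$ be a hyperplane such
that $S=Y\cap H$ is smooth and rational over $K$. If
$$
X=\{f+a\,\ell w^2=0\}
$$
is stably rational over the rational function field $K(a)$, then $Y$ has a
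decomposition of the diagonal.
\end{prop}

\begin{proof}
Put $F=K(Y)$, $R=F[[a]]$, and $L=F((a))$. Let $Y^\circ=Y\setminus S$, a closed
subvariety of the chart $\bA^4=\{\ell=1\}$. As $Y$ is unirational, we may
choose $p\in Y^\circ(K)$.

For $z\in Y^\circ(F)$, let $U_z\subset X(L)$ be the set of points $(b,w)$ with
$b\in R^4$ reducing to $z$ and $w\in R^\times$. At such a point, $f(b)=-aw^2$
has valuation $1$. The set $U_z$ is nonempty by Hensel's lemma and is open in
the $a$-adic topology, so it is Zariski dense. Since $X_L$ is stably rational,
any two $L$-points of a suitable dense open subset are joined by a rational
curve over $L$. We obtain
$$
\gamma\colon\bP^1_L\to X_L,\qquad
\gamma(0)\in U_\eta,\quad\gamma(\infty)\in U_p.
$$
Compose $\gamma$ with the projection forgetting $w$, and extend the result to
a morphism $\beta\colon\cC\to\bP^4_R$ from a regular proper model $\cC$ of
$\bP^1_L$ over $R$. Let $t$ be the coordinate on $\bP^1$, and put
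$$
h=\beta^*(f/\ell^3)=-a\cdot\gamma^*(w/\ell)^2\in L(t)^\times.
$$
Every prime divisor $D\subset\cC$ carries the tame symbol
$$
\partial_D=(-1)^{v_D(t)v_D(h)}\big(h^{v_D(t)}\,t^{-v_D(h)}\big)\big|_D.
$$
Since the Gersten sequence in Milnor $K$-theory is a complex \cite{Kato}, we
have an identity of zero-cycles on the special fiber,
\begin{equation}
\label{eqn:rec}
\sum_D\dv(\partial_D)=0.
\end{equation}
Push \eqref{eqn:rec} forward by $\beta$, discard the points outside
$Y^\circ_F$, and take the class in $\CH_0(Y^\circ_F)/2$. We compute the
contribution of each $D$.

If $D$ is horizontal, then $v_D(h)$ is even. Unless $D$ is the closure of $0$
or $\infty$, the function $\partial_D$ is a square and contributes nothing.
The closures of $0$ and $\infty$ contribute $[\eta]-[p]$, since $h(0)$ and
$h(\infty)$ have valuation $1$.

If $D$ is vertical, it is a proper curve over $F$, and it contributes nothing:
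\begin{itemize}
\item If $\beta(D)\subset H$, all points are discarded.
\item If $\beta(D)\subset Y$, then $\beta_*\dv(\partial_D)$ is rationally
trivial on $Y_F$.
\item Otherwise $v_D(h)=0$, and $\partial_D$ is a power of $h|_D$, whose
divisor is the pullback of $Y-3H$. The contribution is a multiple of the
restriction of $Y\cdot\beta_*[D]\in\CH_0(Y_F)$ to $Y_F^\circ$. It vanishes
because $\CH_1(\bP^4_F)$ is generated by a line in $H$.
\end{itemize}
Thus $[\eta]-[p]\in2\CH_0(Y^\circ_F)$. The group $\CH_0(S_F)$ is generated by
a point $q\in S(K)$. By the localization sequence,
$[\eta]-[p]=2z+m[q]$ in $\CH_0(Y_F)$, for some $z$ and $m$. Comparing degrees,
$$
[\eta]-[p]=2\big(z-\deg(z)[q]\big)=0. \qedhere
$$
\end{proof}

\section{Invariant curves on abelian varieties}
\label{sect:curves}

\subsection*{A trilinear form}
Let $A$ be a complex abelian variety with an involution $\sigma$ fixing the
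origin. Put
$$
\Lambda=\rH^1(A,\bZ),\qquad \Lambda^-=\ker(1+\sigma),\qquad
V=\Lambda^-/(1-\sigma)\Lambda=\rH^1(C_2,\Lambda).
$$
Each $x\in\Lambda$ defines a character $\chi_x\colon A\to\bR/\bZ$. If
$x\in\Lambda^-$ and $p\in A$ is fixed by $\sigma$, then
$\chi_x(p)\in\frac12\bZ/\bZ$. We regard this value as an element
$x(p)\in\bF_2$. It is linear in $x$ and depends only on the class of $x$
in~$V$.

Here is an algebraic description. The class $x \bmod 2$ defines an \'etale
double cover
$$
A_x=\{(q,u)\in A\times\bR/\bZ\mid 2u=\chi_x(q)\}\to A.
$$
The map $(q,u)\mapsto(\sigma q,-u)$ is the unique lift of $\sigma$ acting
trivially on the fiber over $0$. It exchanges the two points over $p$ if and
only if $x(p)=1$.

Let $\zeta$ be a $1$-cycle on $A$ which is $\sigma$-invariant as a cycle.
Write
$$
\zeta=\sum_i n_iZ_i+\zeta_0+(\zeta_1+\sigma_*\zeta_1),
$$
where $\zeta_0$ is supported in the fixed locus and the $Z_i$ are
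$\sigma$-stable integral curves on which $\sigma$ is nontrivial. Let
$\Gamma_i$ be the normalization of $Z_i$. For a fixed point
$p\in\Gamma_i^\sigma$, we write $x(p)$ for the value of $x$ at the image of
$p$ in $A$. We obtain a symmetric trilinear form on $V$,
$$
c_\zeta(x,y,z)=\sum_i n_i\sum_{p\in\Gamma_i^\sigma}x(p)\,y(p)\,z(p)\in\bF_2.
$$

\begin{lemm}
\label{lemm:degree}
For $x,y\in\Lambda^-$ we have
$c_\zeta(x,x,y)\equiv\int_\zeta x\cup y \pmod 2$.
\end{lemm}

\begin{proof}
The integral over $\zeta_0$ vanishes, and the integral over
$\zeta_1+\sigma_*\zeta_1$ is even. The integral over $Z_i$ is the degree of
$$
\varphi=(\chi_x,\chi_y)\colon\Gamma_i\to(\bR/\bZ)^2.
$$
This map is equivariant for $\sigma$ and $-1$. After a small equivariant
perturbation, $o=(\frac12,\frac12)$ is a regular value. Indeed, near a fixed
point over $o$ the map is odd in suitable coordinates, and we can make its
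derivative invertible by adding a linear map times an even cutoff function.
Away from the fixed points the action is free, and ordinary transversality
applies. The values at the fixed points do not change.

The nonfixed points of $\varphi^{-1}(o)$ come in pairs. So $\deg(\varphi)$ is
congruent to the number of fixed points $p$ with $x(p)=y(p)=1$.
\end{proof}

\subsection*{Degeneration}
Assume now that $A$ and $\sigma$ are defined over a number field
$k\subset\bC$. Then $\Gal(\bar k/k)$ acts on $\Lambda\otimes\bZ_2$ and on $V$.
The cycle $\zeta$ is still an arbitrary invariant cycle over $\bC$.

\begin{prop}
\label{prop:inertia}
Let $\tau\in\Gal(\bar k/k)$ lie in the inertia group of a place $v$ of
$\bar k$ of odd residue characteristic, and assume that $(\tau-1)^2=0$ on
$\Lambda\otimes\bZ_2$. Then $c_\zeta$ vanishes identically on the subspace
$(\tau-1)V$.
\end{prop}

\begin{proof}
Let $\nu\colon\Gamma\to A$ be one of the curves $\Gamma_i$; we may assume that
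$\Gamma^\sigma\neq\emptyset$. It suffices to partition $\Gamma^\sigma$ into
subsets of even cardinality on each of which every $x\in(\tau-1)V$ is
constant.

The data are defined over a finitely generated extension of $k$. Extend $v$ by
the Gauss valuation along a transcendence basis, and then to the algebraic
closure. After enlarging and completing the field of definition, we may work
over a complete discrete valuation ring $R$ with algebraically closed residue
field, over which $\Gamma$, marked by $\Gamma^\sigma$, has a stable model
$\cG$. The absolute Galois group of the fraction field of $R$ maps onto an
open subgroup of the inertia group at $v$. Thus some power $\tau^N$ lifts to
an element $\tau'$ of this Galois group.

\smallskip
{\em The partition.}
The involution extends to $\cG$. Since $2\in R^\times$, its fixed scheme in
the smooth locus of $\cG$ is smooth over $R$. Hence $\sigma$ fixes no
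component of the special fiber pointwise, and the smooth fixed points of the
special fiber are exactly the marked points.

The involution cannot exchange the two branches at a node. Otherwise the
completed local ring would be topologically generated over $R$ by two elements
$u$ and $\sigma u$. The fixed scheme would be given by the single equation
$u=\sigma u$, so it would have dimension at least one. It contains neither
branch, so a point of $\Gamma^\sigma$ would specialize to the node. This is
impossible for a marked point.

Consider the graph whose vertices are the $\sigma$-stable components of the
special fiber and whose edges are the $\sigma$-fixed nodes. Its connected
components partition $\Gamma^\sigma$. On the normalization of each vertex,
$\sigma$ has an even number of fixed points, by the Hurwitz formula. These are
marked points or branches at fixed nodes, and each edge accounts for two
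branches. So each part has even cardinality.

\smallskip
{\em Constancy.}
Let $\Delta$ be the dual graph of the whole special fiber. By the
Picard--Lefschetz formula, $\tau'-1$ maps $\rH^1(\Gamma,\bZ_2)$ into the
saturated submodule $\rH^1(\Delta,\bZ_2)$ \cite[Exp.~IX and XV]{SGA}. Let
$x=(\tau-1)x'$ with $x'\in\Lambda^-\otimes\bZ_2$. Then
$$
N\nu^*x=\nu^*(\tau^N-1)x'=(\tau'-1)\nu^*x',
$$
and therefore $\nu^*x\in\rH^1(\Delta,\bZ_2)$. After a finite extension of $R$,
the double cover $\nu^*A_x\to\Gamma$ thus extends to an \'etale cover of $\cG$
which is trivial over the normalization of each component of the special
fiber. The lift of $\sigma$ extends to this cover, by normality.

Over the normalization of a $\sigma$-stable component, the lift either
preserves both sheets or exchanges them. Which case occurs can be read off at
any fixed point of that component, in particular at a fixed node or along a
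marked section. Hence $x(p)$ is constant on each part.
\end{proof}

\subsection*{Linear algebra}

\begin{lemm}
\label{lemm:linear}
Let $V$ be a symplectic space of dimension $6$ over $\bF_2$. There is no
symmetric trilinear form $c$ on $V$ which satisfies
$c(x,x,y)=\langle x,y\rangle$ and vanishes on every Lagrangian subspace.
\end{lemm}

\begin{proof}
Such a form vanishes on every triple of pairwise orthogonal vectors. Choose a
symplectic basis $e_1,e_2,e_3,f_1,f_2,f_3$. For $\{i,j,l\}=\{1,2,3\}$ and
$u\in\{e_i,f_i\}$, we have
$$
0=c(u,e_j+f_l,e_l+f_j)=c(u,e_j,f_j)+c(u,e_l,f_l).
$$
Let $\lambda(u)$ be the common value of the last two terms. The vectors
$$
x=e_1+f_2+f_3,\qquad y=e_2+f_1,\qquad z=e_3+f_1
$$
are pairwise orthogonal. However,
\begin{align*}
c(e_1,y,z)&=\lambda(e_2)+\lambda(e_3)+c(e_1,f_1,f_1),\\
c(f_2,y,z)&=\lambda(e_3)+\lambda(f_1),\\
c(f_3,y,z)&=\lambda(e_2)+\lambda(f_1),
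\end{align*}
so that $c(x,y,z)=c(e_1,f_1,f_1)=1$.
\end{proof}

\section{Cubic threefolds: intermediate Jacobians}
\label{sect:three}

In this section,
$$
Y=\{g+\ell y^2=0\}\subset\bP^4
$$
is a smooth complex cubic threefold with the involution
$\sigma\colon y\mapsto-y$. The fixed locus consists of the cubic surface $S$
and one point. Let $J$ be the intermediate Jacobian of $Y$. We identify
$\Lambda=\rH^1(J,\bZ)$ with $\rH^3(Y,\bZ)$, with its unimodular intersection
form $\langle\,,\rangle$.

\subsection*{The minimal class}
The next proof is an equivariant form of Voisin's argument in \cite{Voi}.

\begin{prop}
\label{prop:minimal}
Assume that $Y^a$ has a decomposition of the diagonal over $K=\bC(a)$. Then
there is a $\sigma$-invariant $1$-cycle $\zeta$ on $J$ with
$$
\int_\zeta x\cup x'=\langle x,x'\rangle,\qquad\text{for all } x,x'\in\Lambda.
$$
\end{prop}

\begin{proof}
Fix a point $p$ and a line $l$ in $S$; they give a point and a line on $Y^a$
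over $K$. The diagonal is rationally equivalent to $U\times p$ on
$U\times Y^a$, for some dense open $U\subset Y^a$. Choose a birational
morphism $\pi\colon Y'\to Y^a$ over $K$, with $Y'$ smooth and projective,
which is an isomorphism over $U$ and for which $Y'\setminus U$ is a union of
smooth prime divisors $\iota_i\colon D_i\to Y'$ meeting transversally. By the
localization sequence, the graph of $\pi$ is rationally equivalent to
\begin{equation}
\label{eqn:dec}
Y'\times p+\sum_i(\iota_i\times\mathrm{id})_*W_i,
\end{equation}
where $W_i$ is a cycle of codimension $2$ on $D_i\times Y^a$.

Over $\bC(t)$, with $t^2=a$, these data spread out to $C_2$-equivariant smooth
families over an invariant open subset of the $t$-line, with $Y^a$ replaced by
the constant family $Y$. View $W_i$ as a family of $1$-cycles on $Y$, of
degree $d_i$. The Abel--Jacobi map of $W_i-d_il$ is equivariant, so it
descends to a $K$-morphism $\phi_i\colon D_i\to J^a$.

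Let $N_i$ be a divisor on $D_i$ representing the normal bundle, and let
$D_{ij}=D_i\cap D_j$. Define a $1$-cycle on $J^a$ by
$$
\zeta_K=\sum_i\phi_{i*}N_i+
\sum_{i<j}\big((\phi_i+\phi_j)_*-\phi_{i*}-\phi_{j*}\big)[D_{ij}].
$$
We compute in the fiber over a general $t$. For $x\in\Lambda$, put
$x_i=W_i^*x\in\rH^1(D_i,\bZ)$. Up to a universal sign, $x_i=\phi_i^*x$. By
\eqref{eqn:dec} we have $\pi^*x=\sum_i\iota_{i*}x_i$, and therefore
$$
\langle x,x'\rangle=\sum_i\int_{N_i}x_i\cup x'_i+
\sum_{i<j}\int_{D_{ij}}(x_i\cup x'_j+x_j\cup x'_i)
=\int_{\zeta_K}x\cup x'.
$$
Pull $\zeta_K$ back to $J_{\bC(t)}$ and take its closure in $J\times\bA^1$.
This cycle is invariant under $(q,t)\mapsto(\sigma q,-t)$. Its fiber at $t=0$
is a $\sigma$-invariant cycle, homologous to the general fiber.
\end{proof}

\subsection*{The Galois module}
Assume that $g$ and $\ell$ are defined over a number field $k\subset\bC$. Then
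$J$ and $\sigma$ are defined over $k$, since $J$ is the Albanese variety of
the surface of lines \cite{CG}. The identification of $\Lambda\otimes\bZ_2$
with $\rH^3(Y,\bZ_2)$ is Galois equivariant up to a Tate twist. The twist
affects neither $V=\rH^1(C_2,\Lambda)$ nor the action of inertia at odd
primes.

Let $E=K_S^\perp\subset\Pic(S)$, a root lattice of type $\sE_6$. Recall that
$E/2E$ carries a nondegenerate quadratic form of Witt index $2$, whose polar
form is the intersection form. The group $W(\sE_6)$ is its full orthogonal
group and acts absolutely irreducibly \cite{Atlas}.

\begin{lemm}
\label{lemm:module}
Assume condition {\rm (i)} of Theorem~\ref{thm:arith}. Then
$\langle\,,\rangle$ induces a symplectic form on $V$, and there is a Galois
equivariant isometry $V\simeq E/2E$. Moreover, $\Gal(\bar k/k)$ acts
transitively on the Lagrangian subspaces of~$V$.
\end{lemm}

\begin{proof}
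Consider the Galois equivariant spectral sequence
$$
\rH^p(C_2,\rH^q(Y,\bZ_2))\Rightarrow\rH^{p+q}_{C_2}(Y,\bZ_2).
$$
Its rows $q=0,2,4,6$ are generated over $\rH^*(C_2,\bZ_2)$ by the classes of
$Y$, $S$, a line in $S$, and a point of $S$. These classes lift to equivariant
cohomology. So the only possible differentials go from row $3$ to rows $2$ and
$0$. Multiplication by the line, respectively the point, kills row $3$ and
maps row $2$, respectively row $0$, isomorphically to row $6$. Hence the
sequence degenerates.

In large even degree, the equivariant cohomology of $Y$ therefore has a
filtration whose graded pieces are $V$ and four copies of $\bF_2$. In large
degree it also equals the equivariant cohomology of the fixed locus, whose
composition factors are $E/2E$ and four copies of $\bF_2$. By the
Jordan--H\"older theorem, $V\simeq E/2E$.

For $x\in\Lambda^-$ and $z\in\Lambda$ we have
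$\langle(1-\sigma)z,x\rangle=2\langle z,x\rangle$, so the form descends to
$V$. If $x$ pairs evenly with $\Lambda^-$, then unimodularity gives
$z\in\Lambda$ with $\langle x,\cdot\,\rangle=2\langle z,\cdot\,\rangle$ on
$\Lambda^-$. As the form on $\Lambda^-\otimes\bQ$ is nondegenerate,
$x=(1-\sigma)z$. Thus the form on $V$ is nondegenerate. It is Galois
invariant, so by Schur's lemma it agrees with the form on $E/2E$.

On a Lagrangian subspace the quadratic form is linear, and it is nonzero since
the Witt index is $2$. Any two Lagrangian subspaces are thus isometric, and
transitivity follows from Witt's extension theorem.
\end{proof}

\section{Equivariant birational geometry}
\label{sect:examples}

\subsection*{Cubics over number fields}

\begin{theo}
\label{thm:diag}
Under the assumptions of Theorem~\ref{thm:arith}, let $Y=\{g+\ell y^2=0\}$.
Then $Y^a$ has no decomposition of the diagonal over $\bC(a)$.
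\end{theo}

\begin{proof}
The threefold $Y$ is smooth, because $S$ and $\{g=\ell=0\}$ are. By (ii), the
form $\ell$ does not vanish at the three nodes of the reduction of $S$. These
are the only singular points of the reduction of $Y$, and they are ordinary
double points of it.

We apply the Picard--Lefschetz formula \cite[Exp.~XV]{SGA} to $Y$ and to $S$,
at a place above $\fp$. Every element $\tau$ of the inertia group satisfies
$(\tau-1)^2=0$ on $\Lambda\otimes\bZ_2$. Since the model of $S$ is regular, we
can choose $\tau$ acting on $E$ as the product of the reflections in three
orthogonal roots $r_1,r_2,r_3$. These are independent in $E/2E$, since their
nonempty sums have norm $2$, $4$, or $6$, while nonzero vectors of $2E$ have
norm at least $8$. By Lemma~\ref{lemm:module}, $(\tau-1)V$ is the Lagrangian
subspace which they span.

Suppose that $Y^a$ has a decomposition of the diagonal, and let $\zeta$ be as
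in Proposition~\ref{prop:minimal}. By Lemma~\ref{lemm:degree},
$c_\zeta(x,x,x')=\langle x,x'\rangle$ on $V$.
Proposition~\ref{prop:inertia} applies to every conjugate of $\tau$. By
Lemma~\ref{lemm:module}, it shows that $c_\zeta$ vanishes on every Lagrangian
subspace. This contradicts Lemma~\ref{lemm:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
By Theorem~\ref{thm:diag}, $Y^a$ is not stably rational, so the $C_2$-action
on $Y$ is not stably linearizable.

The fourfold $X=\{g+\ell y^2+yw^2=0\}$ is smooth, since $Y$ and $S$ are. Its
twist by $t^4=c$ is $\{g+c\,\ell y^2+c\,yw^2=0\}$. Take $c=a^2b$ over
$\bC(a,b)$ and rescale $y$ by $a$. The equation becomes
$$
(g+b\,\ell y^2)+a\,(by)\,w^2=0.
$$
If the $C_4$-action were stably linearizable, this fourfold would be stably
rational. The hyperplane $y=0$ cuts $Y^b$ in $S_{\bC(b)}$, which is rational
and contains lines. Proposition~\ref{prop:fixed}, with $K=\bC(b)$, would give
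a decomposition of the diagonal of $Y^b$, contrary to Theorem~\ref{thm:diag}.
\end{proof}

\begin{exam}
\label{exam:main}
Let $k=\bQ$, $\ell=x_0+x_1+x_2-x_3$, and $g=77g_5+275g_7+175g_{11}$, where
\begin{align*}
g_5&=x_0x_1x_2+(x_0+x_1+x_2)x_3^2+5(x_0^3+x_1^3+x_2^3),\\
g_7&=x_0^3+x_1^3+x_2^3+2x_3^3,\\
g_{11}&=x_0^2x_1+x_1^2x_2+x_2^2x_3+2x_3^2x_0.
\end{align*}
For $p=5,7,11$, the reduction of $S$ modulo $p$ is $\{g_p=0\}$.

Modulo $5$, the singular points are the first three coordinate points. They
are ordinary double points, and $g$ takes the value $660\not\equiv0\pmod{25}$
at each of them. The plane section is $x_0x_1x_2+(x_0+x_1+x_2)^3=0$, which is
smooth in characteristic $5$. This proves (ii). It also shows that the Galois
image contains an element of determinant $-1$ on $E$.

Modulo $7$, the surface is smooth. It is a twist of the Fermat surface, whose
lines are defined over $\bF_7$. As $2$ is not a cube in $\bF_7$, Frobenius
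acts on $E$ as the automorphism multiplying $x_3$ by a primitive cube root of
unity. The quotient by this automorphism is $\bP^2$. So Frobenius has order
$3$ and fixes no nonzero vector of $E$.

Modulo $11$, substitute $(x_0,t^{-1}x_1,tx_2,t^{-3}x_3)$ with $t^5=2$. This
shows that the surface is a twist of $\sum_{i\in\bZ/4}x_i^2x_{i+1}=0$ by an
automorphism of order $5$. The latter is the Clebsch surface over any field
containing the fifth roots of unity, and its lines are defined over
$\bF_{11}$. As $2$ is not a fifth power in $\bF_{11}$, Frobenius has order $5$.

The maximal subgroups of $W(\sE_6)$ of order divisible by $5$ are the kernel
of the determinant and the stabilizers of a line or of a double-six
\cite{Atlas}. The last two preserve a line in $E\otimes\bR$, on which every
element of order $3$ acts trivially. None of them contains the Galois image,
and (i) follows.

Condition (ii) persists for all $(g,\ell)$ congruent to these forms modulo
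$25$. By Hilbert's irreducibility theorem, (i) fails only on a thin set, which
has density zero \cite{Serre}. So Theorem~\ref{thm:arith} applies to a
positive proportion of integral pairs $(g,\ell)$, ordered by height.
\end{exam}

\subsection*{Rational cubic fourfolds}
We use two results of Tschinkel and Zhang. First, a quartic del Pezzo surface
over a field of characteristic zero is stably rational if it has a rational
point and the Galois action on its lines is of type $I_1$
\cite[Corollary~4.3]{TZ}. Here $I_1$ is a certain conjugacy class of subgroups
of order $12$ in the Weyl group. Second, the cubic fourfold
\begin{equation}
\label{eqn:tz}
(x_4-2x_3)x_1^2+3(x_4+2x_3)x_2^2+3x_3^2x_4-x_4^3+u^3+v^3=0
\end{equation}
is smooth, and the generic fiber of its projection to $[x_3:u:v]\in\bP^2_\bQ$
is the blowup of such a surface at a rational point
\cite[Proposition~5.1 and its proof]{TZ}.

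\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $X$ be a smooth member of \eqref{eqn:family}. It contains the disjoint
planes $\{z_1=z_2=w-s=0\}$ and $\{y_1=y_2=w+s=0\}$, so it is rational. Its
fixed divisor is the smooth cubic threefold
$$
Y=\{f=0\},\qquad f=-\ell s^2+\sum_{i,j}y_iz_jm_{ij}.
$$
Suppose that $X$ is equivariantly birational to a linear action on $\bP^4$.
Then $Y$ is birational either to a fixed hyperplane or to an exceptional
divisor over $\bP^4$. In both cases $Y$ is birational to the product of
$\bP^1$ and a surface. The surface is unirational, hence rational. This
contradicts the irrationality of $Y$ \cite{CG}.

\medskip

The forms $f$ fill the space $P$ spanned by the cubic monomials divisible by
$s^2$ or by some $y_iz_j$. We claim that the map
$$
\mathrm{GL}_5\times P\to\{\text{cubic forms}\}
$$
is dominant. Take $f_0=\sum_j(y_j^2z_j+y_jz_j^2)+(y_1+z_1)s^2\in P$. Modulo
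$P$, we have
$$
y_i\frac{\partial f_0}{\partial z_j}\equiv y_iy_j^2,\qquad
s\frac{\partial f_0}{\partial z_j}\equiv sy_j^2,\qquad
y_2\frac{\partial f_0}{\partial s}\equiv2sy_1y_2,
$$
and the same with $y$ and $z$ exchanged. These are all the monomials outside
$P$, so the differential at $(1,f_0)$ is surjective.

By Theorem~\ref{thm:efs}, for very general $X$ the threefold $Y$ has no
decomposition of the diagonal. By Proposition~\ref{prop:fixed}, with $K=\bC$,
the twist $X^a$ is not stably rational. Hence the action is not stably
linearizable.

\medskip

Finally, let $X_0$ be the fourfold \eqref{eqn:tz}, with the involution
exchanging $u$ and $v$. For $s=u+v$ and $w=\sqrt{-3}\,(u-v)$, we have
$u^3+v^3=-\frac s4(w^2-s^2)$. The remaining terms define a smooth cubic
surface. Choosing coordinates in which two of its skew lines are
$\{y_1=y_2=0\}$ and $\{z_1=z_2=0\}$, we see that $X_0$ belongs to
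\eqref{eqn:family}.

The projection $X_0\dashrightarrow\bP^2$ is equivariant, and
$$
\bQ(\bP^2)^{C_2}=\bQ(\alpha,\beta),\qquad
\alpha=x_3/s,\quad\beta=(u^3+v^3)/s^3.
$$
The generic fiber, with its involution, is obtained by base change from the
cubic surface $\Sigma$ over $\bQ(\alpha,\beta)$ with affine equation
$$
(t-2\alpha)\xi_1^2+3(t+2\alpha)\xi_2^2=t^3-3\alpha^2t-\beta.
$$
This is a conic bundle over the $t$-line. We bound its splitting field as in
\cite{TZ}. Let $\rho_1,\rho_2,\rho_3$ be the roots of the right side. The
singular fibers over them split over $\bQ(\alpha,\rho_1,\rho_2,\rho_3)$, since
$3(4\alpha^2-\rho_1^2)=(\rho_2-\rho_3)^2$, and cyclically. The fibers over
$\pm2\alpha$ are split by square roots of $3\alpha(2\alpha^3-\beta)$ and
$\alpha(2\alpha^3+\beta)$. Up to squares, the product of these two elements is
the discriminant $27(4\alpha^6-\beta^2)$. So the splitting field of $\Sigma$
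has degree at most $12$.

Over $\bQ(\bP^2)$ the Galois group is of type $I_1$, of order $12$. It is
therefore the same over $\bQ(\alpha,\beta)$, and $\Sigma$ is stably rational
over that field. Consequently, for some $m$, the variety $X_0\times\bP^m$ is
equivariantly birational to $\bP^2\times\bP^{m+2}$, with $C_2$ acting linearly
on $\bP^2$ and trivially on $\bP^{m+2}$. This action is linearizable.
\end{proof}

\end{document}
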